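\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Rmax{\R_{\max}}
\def\digr{{\mathcal G}}
\def\cZ{{\mathcal Z}}
\def\cV{{\mathcal V}}
\def\cL{{\mathcal L}}
\def\wiel{\operatorname{Wi}}
\def\dist{\operatorname{dist}}
\def\TN{T_{1,\operatorname{N}}}

\begin{document}

\begin{frontmatter}

\title{Transients of tropical matrices and min-max systems: a two-sided formula and a weight-independent decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Known bounds on the transient $T(A)$ of an irreducible $d\times d$ tropical matrix have a part that depends on the weights and a part that does not. We determine the first part, and we extend the second from tropical linear systems to min-max systems.

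For matrices, we prove that $|T(A)-\theta(A)|\le (d-1)^2+1$. Here $\theta(A)$ is the largest ratio between the cost of a round trip from a cycle to the critical graph and the amount by which the mean of that cycle falls short of the maximum. The error term is optimal.

For a min-max function with $d$ variables and $m$ real coefficients, we prove that every orbit consists of at most $2^{O((d+m)^6)}$ phases, on each of which it is affine along residue classes of bounded modulus. The bounds depend on neither the values of the coefficients nor the initial vector, and exponentially many phases can be necessary. Hence the exact transient of a min-max system, and the value of a finite-horizon deterministic game, can be computed in a number of arithmetic operations independent of the payoffs and of the horizon.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The tropical semiring is the set $\Rmax=\R\cup\{-\infty\}$ with the operations $a\oplus b=\max(a,b)$ and $a\otimes b=a+b$. All matrix products and powers below are taken over this semiring. Cohen et al.~\cite{CDQV} proved that an irreducible $A\in\Rmax^{d\times d}$ with maximum cycle mean $\lambda$ satisfies
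\begin{equation}\label{e:period}
A^{t+\sigma}=\lambda^{\otimes\sigma}\otimes A^t\qquad\text{for all }t\ge T,
\end{equation}
for suitable $\sigma\ge1$ and $T\ge 0$. The least such $T$ is the \emph{transient} $T(A)$.

Upper bounds on $T(A)$ are due to Hartmann and Arguelles~\cite{HA}, Bouillard and Gaujal~\cite{BG}, Soto y Koelemeijer~\cite{SyK}, Akian, Gaubert and Walsh~\cite{AGW}, and Charron-Bost, F\"ugger and Nowak~\cite{CFN}; see the survey~\cite{NCB}. Merlet, Nowak and Sergeev~\cite{wCSR} brought them to the common form $T(A)\le\max(T_1,T_2)$. Here $T_1$ is the time from which a \emph{weak CSR expansion}
\begin{equation}\label{e:weak}
A^t=\big(\lambda^{\otimes t}\otimes CS^tR\big)\oplus B^t
\end{equation}
holds, and $T_2$ is the time from which its first term dominates. For their choices of $B$, they bounded $T_1$ by the Wielandt number $\wiel(d)=(d-1)^2+1$, whatever the weights. Kennedy-Cochran-Patrick, Merlet, Nowak and Sergeev~\cite{KMNS} sharpened the bounds on both $T_1$ and $T_2$ by means of cyclicity and factor rank. Their paper is our starting point, and we answer two questions to which it leads.

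The first question is how the weights actually determine $T(A)$. The known estimates are one-sided. Some have the right order on special families~\cite{HA,NCB}, but on a given matrix they can be too large by an arbitrary factor. We introduce the quantity
\[
\theta(A)=\max_{Z,\;k\in Z}\ \frac{D(k,Z)}{\lambda-\text{(mean weight of $Z$)}},
\]
where $Z$ ranges over the cycles that avoid the critical graph. The numerator is the least cost of a round trip from $k$ to the critical graph, subject to one divisibility condition on its length. Theorem~\ref{th:formula} shows that every irreducible matrix satisfies
\begin{equation}\label{e:intro}
|T(A)-\theta(A)|\le\wiel(d),
\end{equation}
and $\wiel(d)$ cannot be lowered. If the critical graph has cyclicity one, the same theorem gives $T(A)$ as $\max(T_1,\theta(A))$ with an error of at most $2d$. The closest earlier arguments compare walks that visit the critical graph with walks that do not~\cite{AGW,BG}, or compare the terms of Nachtigall's expansion~\cite{NCB}. They yield upper bounds only. Hartmann and Arguelles~\cite{HA} computed $T(A)$ in time polynomial in the bit size of $A$, by binary search. With~\eqref{e:intro}, the number of arithmetic operations becomes polynomial in $d$ alone (Corollary~\ref{c:poly}).

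The second question, which is the harder one, is whether the weight-independent part of the theory needs linearity. Nachtigall~\cite{Nacht} proved that for $t\ge3d^2$ the power $A^t$ is a maximum of at most $d$ terms, each periodic up to a linear drift; see also~\cite{SerSch,Nish}. So however long the transient of a tropical linear system is, the system changes its regime only a bounded number of times.

The natural nonlinear systems are the iterations $x(t+1)=F(x(t))$ of \emph{min-max functions}, which are built from terms $x_j+a$ with both $\max$ and $\min$. They were introduced by Olsder~\cite{Ols} and Gunawardena~\cite{Gun}, and they are the dynamic programming operators of deterministic zero-sum games. Their ultimate behaviour has been much studied~\cite{CZ,LemNus,SyK}, and their growth rates can now be found in strongly polynomial time (see~\cite{Comin}). We know of no analogue of Nachtigall's theorem for what happens before the ultimate regime. His proof exchanges the cycles of a walk, which a player facing an opponent cannot do.

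Our main result, Theorem~\ref{th:phases}, is such an analogue. If $F$ has $d$ variables and $m$ distinct coefficients, then for every orbit the time axis splits into $2^{O((d+m)^6)}$ intervals, on each of which
\[
x(t+2p)-x(t+p)=x(t+p)-x(t)
\]
for some $p\le 2^{(d+m)^4}$. No assumption is made on the graph of $F$, the coefficients or the initial vector. Example~\ref{ex:saw} shows that the number of intervals can be exponential in $d+m$. We have not tried to optimize the exponent~$6$.

As a consequence, $F^t(x)$ and the exact transient can be computed at a cost independent of $t$ and of the weights (Theorem~\ref{th:algo}). In particular, finite-horizon games on graphs, with horizon and payoffs written in binary, are fixed-parameter tractable in the number of nodes. A polynomial algorithm is not to be expected, since the problem is PSPACE-hard even when all coefficients are zero~\cite[Theorem~1]{ABT}.

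The proof follows the greatest increment of the orbit over $q$ steps. Section~\ref{s:defect} shows that, within a bounded time, a single coordinate attains this increment exactly and many times in a row. Section~\ref{s:minmax} uses such a coordinate to eliminate a variable. These two sections are self-contained and do not depend on Section~\ref{s:linear}.

\section{Preliminaries}\label{s:prel}

This section fixes the notation for matrices and min-max functions and states the known facts on CSR terms that we use. It ends with a lemma on integer combinations of real numbers. Throughout, $\N=\{0,1,2,\dots\}$ and the constants in $O(\cdot)$ are absolute. An \emph{arithmetic operation} is an addition, subtraction, multiplication, division, comparison or rounding.

\subsection{Matrices, walks and CSR terms}

The digraph $\digr(A)$ has an arc $(i,j)$ of weight $a_{ij}$ whenever $a_{ij}\neq-\infty$. We write $l(W)$ and $w(W)$ for the length and weight of a walk $W$. Thus $(A^t)_{ij}$ is the greatest weight of a walk of length $t$ from $i$ to $j$. Cycles are elementary and nonempty. We assume that $d\ge2$ and that $A$ is \emph{irreducible}, that is, $\digr(A)$ is strongly connected.

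The \emph{critical graph} is the union of the cycles whose mean $w(Z)/l(Z)$ has the greatest value $\lambda(A)$. Its strongly connected components are denoted by $\digr_\nu$. The \emph{cyclicity} of a strongly connected digraph is the gcd of its cycle lengths. We write $\gamma$ for the cyclicity of $\digr(A)$ and $\sigma_\nu$ for that of $\digr_\nu$, and we put $\hat\sigma=\max_\nu\sigma_\nu$.

In the Nachtigall scheme, the matrix $B$ in~\eqref{e:weak} is obtained from $A$ by replacing the critical rows and columns by $-\infty$. The corresponding threshold $T_1$ is denoted by $\TN(A)$. Subtracting a constant from $A$ changes neither $T(A)$ nor $\TN(A)$. We need only the following properties of $CS^tR$, the first of which can serve as its definition.

\begin{proposition}\label{p:known}
Let $A$ be irreducible with $\lambda(A)=0$.
\begin{itemize}
\item[{\rm(i)}] $(CS^tR)_{ij}$ is the greatest weight of a walk from $i$ to $j$ that, for some $\nu$, visits $\digr_\nu$ and has length congruent to $t$ modulo $\sigma_\nu$ {\rm\cite[Theorem 6.1, Corollary 6.2]{wCSR}}.
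\item[{\rm(ii)}] $A^t=CS^tR$ if and only if $t\ge T(A)$ {\rm(\cite{Ser} and \cite[Lemma 2.2]{KMNS})}.
\item[{\rm(iii)}] $A^t\ge CS^tR$ if and only if $t\ge\TN(A)$ {\rm\cite[Lemma 2.3]{KMNS}}.
\item[{\rm(iv)}] $\TN(A)\le\wiel(d)$ {\rm\cite[Theorem 4.1]{wCSR}}.
\end{itemize}
\end{proposition}

\subsection{Min-max functions and phases}

A \emph{min-max function} is a map $F\colon\R^d\to\R^d$ of the form
\begin{equation}\label{e:minmax}
F_i(x)=\min_{\alpha\in I_i}\ \max_{1\le j\le d}\,(a_{\alpha j}+x_j).
\end{equation}
The sets $I_i$ are finite and nonempty, and each \emph{row} $(a_{\alpha j})_j\in\Rmax^d$ has a finite entry. The finite $a_{\alpha j}$ are the \emph{coefficients} of $F$. By distributivity, any expression built from terms $x_j+a$ with $\max$ and $\min$ can be put in this form, with no new coefficients. In particular, $F^q$ is a min-max function whose coefficients are sums of $q$ coefficients of $F$. The map $F$ is order-preserving, and $F(x+c)=F(x)+c$ when a scalar $c$ is added to all coordinates.

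An \emph{orbit} is a sequence $x(t)=F^t(x(0))$, $t\in\N$. The number $x_i(t)$ is the value of a game with $t$ rounds, initial position $i$ and terminal payoff $x(0)$. In position $i$, Min chooses $\alpha\in I_i$. Then Max chooses the next position $j$ and receives $a_{\alpha j}$.

\begin{definition}
A finite or infinite interval $I\subseteq\N$ is a \emph{phase} of period $p\geq 1$ if $x(t+2p)-x(t+p)=x(t+p)-x(t)$ whenever $t,t+2p\in I$. Equivalently, the orbit is affine on each residue class of $I$ modulo $p$.
\end{definition}

Since $F$ is nonexpansive in the sup norm, $x(t+1)-x(t)$ is bounded. On an infinite phase, all residue classes therefore have the same slope, and $x(t+p)=x(t)+p\chi$ for some vector $\chi$. The first time from which this identity holds is the \emph{transient of the orbit}. It is the preperiod of the sequence $x(t)-t\chi$, so it does not depend on the choice of $p$.

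\subsection{Integer combinations}

For $\xi\in\R^n$ and an integer $h\ge1$, put
\[
\Omega_h(\xi)=\Big\{\sum_k c_k\xi_k:\ c_k\in\Z,\ \sum_k|c_k|\le h\Big\}.
\]
This set has at most $(2h+1)^n$ elements. We say that $F$ has \emph{type} $(m,h)$ if its coefficients lie in $\Omega_h(a)$ for some $a\in\R^m$. In that case the coefficients of $F^q$ lie in $\Omega_{qh}(a)$, and every orbit satisfies
\begin{equation}\label{e:height}
x_i(t+q)\in\Omega_{qh+1}(a,x(t)),
\end{equation}
where $(a,x(t))$ is regarded as a vector of $\R^{m+d}$.

The elements of $\Omega_H(\xi)$ can be arbitrarily small, but they occupy few orders of magnitude. Arguments of this kind are familiar from strongly polynomial algorithms, see for instance~\cite{FT}.

\begin{lemma}\label{l:scales}
Let $\xi\in\R^n$ with $n\le N$.
\begin{itemize}
\item[{\rm(i)}] If $\delta_0,\dots,\delta_N\in\Omega_H(\xi)$ are nonnegative and $\delta_{j+1}\le\delta_j/(3H^N)$ for all $j<N$, then $\delta_N=0$.
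\item[{\rm(ii)}] Let $0<\varepsilon\le1$. A sequence of positive elements of $\Omega_H(\xi)$, each at least $1+\varepsilon$ times the next, has at most $N\lceil\varepsilon^{-1}\log_2(3H^N)\rceil$ terms.
\end{itemize}
\end{lemma}

\begin{proof}
(i): The $N+1$ integer vectors that define the $\delta_j$ are linearly dependent. Apply Cramer's rule to a minimal dependent subfamily. This gives $\sum_j c_j\delta_j=0$ with integers $c_j$, not all zero, such that $|c_j|\le H^N$. For the first $j$ with $c_j\neq0$ we get $\delta_j\le H^N\sum_{i>j}\delta_i\le\delta_j/2$. Hence $\delta_j=0$, and so $\delta_N=0$.

(ii): Put $b=\lceil\varepsilon^{-1}\log_2(3H^N)\rceil$, so that $(1+\varepsilon)^b\ge3H^N$. Taking every $b$th term of a longer sequence would contradict (i).
\end{proof}

\section{The case of tropical matrices}\label{s:linear}

In this section we define $\theta(A)$, prove that it approximates $T(A)$ from both sides (Theorem~\ref{th:formula}), and use it to compute $T(A)$ (Corollary~\ref{c:poly}).

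\subsection{Round trips and the two-sided bound}

Call a cycle or a walk \emph{outer} if it contains no critical node.

\begin{definition}
The \emph{gap} of an outer cycle $Z$ is $\Delta(Z)=\lambda(A)-w(Z)/l(Z)>0$. Let $k$ be a node of $Z$. A \emph{round trip} for $(k,Z)$ is a closed walk $U$ at $k$ that, for some $\nu$, visits $\digr_\nu$ and has length divisible by $\gcd(l(Z),\sigma_\nu)$. Its \emph{cost} is $\lambda(A)l(U)-w(U)$, and the least cost is denoted by $D(k,Z)$. For a family $\cZ$ of outer cycles we put
\[
\theta(A,\cZ)=\max_{Z\in\cZ}\ \max_{k\in Z}\ \frac{D(k,Z)}{\Delta(Z)},
\]
with $\theta(A,\emptyset)=0$. We write $\theta(A)$ when $\cZ$ consists of all outer cycles.
\end{definition}

Round trips exist, since a closed walk can be repeated. The least cost is attained, since every cost is a sum of terms from a finite set of nonnegative cycle costs.

We call $\cZ$ \emph{dominating} if each outer walk $W$ with a repeated node meets some $Z\in\cZ$ whose mean is at least that of every cycle formed by arcs of $W$. The family of all outer cycles is dominating. A smaller one comes from Nachtigall's greedy procedure~\cite{Nacht}: choose an outer cycle of greatest mean, delete its nodes, and repeat while a cycle remains. The first chosen cycle that $W$ meets has the required property.

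We use a variant of the cycle removal arguments of~\cite{HA,CFN,wCSR}.

\begin{lemma}\label{l:removal}
Let $W$ be a walk on at most $n$ distinct nodes that visits $k$, and let $g$ be a positive multiple of $\gamma$. By deleting closed subwalks from $W$ one can obtain a walk $W'$ that visits $k$ and satisfies $l(W')\equiv l(W)\pmod g$ and $l(W')\le(g/\gamma+1)n-1$.
\end{lemma}

\begin{proof}
Mark a visit to $k$. Suppose that a node occurs at least $g/\gamma+2$ times. Its occurrences delimit $g/\gamma+1$ consecutive closed subwalks, and at most one of these has the marked visit in its interior. The lengths of the others are multiples of $\gamma$. By the pigeonhole principle applied to partial sums, some nonempty collection of them has total length divisible by $g$. Delete it and repeat. At the end each node occurs at most $g/\gamma+1$ times.
\end{proof}

\begin{theorem}\label{th:formula}
Let $A\in\Rmax^{d\times d}$ be irreducible with $n$ noncritical nodes, and let $\theta=\theta(A,\cZ)$ for a dominating family $\cZ$. Then
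\[
\max\big(\TN(A),\ \theta-n\big)\le T(A)\le\max\Big(\TN(A),\ \theta+\Big(\frac{\hat\sigma}{\gamma}+1\Big)n\Big).
\]
In particular, $|T(A)-\theta|\le\wiel(d)$.
\end{theorem}

\begin{proof}
We may assume that $\lambda(A)=0$.

\textbf{Lower bound.} Proposition~\ref{p:known} (ii) and (iii) give $T(A)\ge\TN(A)$. Let $Z$ be an outer cycle, let $k\in Z$, and let $t$ be the least multiple of $l(Z)$ with $t\ge T(A)$. Going around $Z$ shows that
\[
(CS^tR)_{kk}=(A^t)_{kk}\ge-t\Delta(Z).
\]
The left side is the weight of a closed walk at $k$ that visits some $\digr_\nu$ and has length congruent to $t$ modulo $\sigma_\nu$. As $l(Z)$ divides $t$, this walk is a round trip. Hence $D(k,Z)/\Delta(Z)\le t\le T(A)+n$.

\textbf{Upper bound.} Let $t\ge\TN(A)$ be an integer with $t\ge\theta+(\hat\sigma/\gamma+1)n-1$. By Proposition~\ref{p:known}, it suffices to show that $w(W)\le(CS^tR)_{ij}$ for every walk $W$ of length $t$ from $i$ to $j$. This is clear if $W$ visits a critical node.

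So let $W$ be outer. Then $t\ge2n-1\ge n$, and $W$ repeats a node. Choose $Z\in\cZ$ as in the definition of a dominating family, and a node $k$ common to $Z$ and $W$. Let $U$ be a round trip of cost $D(k,Z)$, let $\digr_\nu$ be the component in its definition, and put $g=\gcd(l(Z),\sigma_\nu)$.

Take $W'$ from Lemma~\ref{l:removal}. The deleted closed walks have mean at most $-\Delta(Z)$, so
\[
w(W')\ge w(W)+(t-l(W'))\Delta(Z).
\]
Since $g$ divides $t-l(W')-l(U)$, there is an integer $0\le c<\sigma_\nu/g$ such that $l(W')+l(U)+c\,l(Z)\equiv t\pmod{\sigma_\nu}$. Insert $U$ and $c$ copies of $Z$ into $W'$ at $k$. Proposition~\ref{p:known} (i) applies to the resulting walk and gives
\[
(CS^tR)_{ij}\ge w(W)+\big(t-l(W')-c\,l(Z)-\theta\big)\Delta(Z).
\]
The last term is nonnegative, because $\gamma\le g\le\sigma_\nu$ implies
\[
l(W')+c\,l(Z)\le\Big(\frac g\gamma+\frac{\sigma_\nu}g\Big)n-1\le\Big(\frac{\sigma_\nu}\gamma+1\Big)n-1.
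\]

For the final claim, note that $\hat\sigma\le d-n$. Hence $(\hat\sigma+1)n\le\lfloor(d+1)^2/4\rfloor\le\wiel(d)$, and we conclude by Proposition~\ref{p:known} (iv).
\end{proof}

Wielandt's Boolean matrix~\cite{Wie} has $\theta(A)=0$ and $T(A)=\wiel(d)$, so the final claim is sharp for every $d\geq 2$. The Schwarz, Kim and factor rank bounds of~\cite{KMNS} can be substituted for $\TN(A)$ in the upper bound.

\begin{example}
For $0<\varepsilon<1/2$, let
\[
A=\begin{pmatrix}0&-2\varepsilon&-1\\-2\varepsilon&-\varepsilon&-\infty\\-1&-\infty&-1\end{pmatrix}.
\]
The outer cycles are the loops at $2$ and $3$, with ratios $4$ and $2$. So $\theta(A)=4$ and $T(A)\le8$. All three schemes of~\cite{wCSR} have $\lambda(B)=-\varepsilon$, so each bound of~\cite[Theorem~6.3]{KMNS} is at least $1/\varepsilon$.
\end{example}

\subsection{Computing the transient}

\begin{corollary}\label{c:poly}
The transient of an irreducible $A\in\Rmax^{d\times d}$ can be computed with a number of arithmetic operations polynomial in $d$.
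\end{corollary}

\begin{proof}
Normalize so that $\lambda(A)=0$, and find the critical graph and a greedy family $\cZ$ by maximum cycle mean computations. Each $D(k,Z)$, and each entry of $CS^tR$ for a given $t$, is found by solving optimal path problems. The states of such a problem record a node, a residue modulo a divisor of $\sigma_\nu$, and whether $\digr_\nu$ has been visited. So we can compute $\theta(A,\cZ)$. By Theorem~\ref{th:formula} and Proposition~\ref{p:known} (ii), it remains to compute $A^t$ for $O(d^2)$ values of $t$.

For $t<d^2+d$ this is done directly. For larger $t$, run the greedy procedure on the whole of $\digr(A)$ to get a family $\cZ'$. Nachtigall's expansion then takes the form
\[
(A^t)_{ij}=\max\Big((A^r)_{ik}+(A^s)_{kj}+(t-r-s)\frac{w(Z)}{l(Z)}\Big).
\]
The maximum is over $Z\in\cZ'$, $k\in Z$ and $r,s\in\N$ with $r+s<d^2+d$ and $r+s\equiv t\pmod{l(Z)}$. Indeed, each finite term is the weight of a walk of length $t$. Conversely, apply Lemma~\ref{l:removal} with $g=l(Z)$ to an optimal walk, where $Z$ is the first cycle of $\cZ'$ that it meets, and replace the deleted part by copies of $Z$.
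\end{proof}

\section{Greatest increments and defects}\label{s:defect}

We now turn to min-max functions. Throughout this section, $F$ has $d$ variables and coefficients in $\Omega_h(a)$ with $a\in\R^m$, and $x(t)$ is an orbit of $F$. We introduce the defect of the orbit and bound it. We then prove that it vanishes within a time independent of $a$ and $x(0)$ (Proposition~\ref{p:vanish}). This replaces cycle removal in the nonlinear setting.

\subsection{Two related notions}

\begin{definition}
The \emph{greatest increment} and the \emph{defect} of the orbit are
\[
M_q(t)=\max_i\big(x_i(t+q)-x_i(t)\big),\qquad \delta_{q,K}(t)=KM_q(t)-M_{Kq}(t).
\]
\end{definition}

Applying $F$ to the inequality $x(t+q)\le x(t)+M_q(t)$ gives the first of the following relations, and the others follow from it:
\begin{equation}\label{e:mono}
\begin{gathered}
M_q(t+1)\le M_q(t),\qquad M_{q+q'}(t)\le M_q(t)+M_{q'}(t),\\
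0\le\delta_{q,k}(t)\le\delta_{q,K}(t)\quad\text{for }1\le k\le K.
\end{gathered}
\end{equation}
Thus $\delta_{q,K}(t)=0$ means that one coordinate gains exactly $M_q(t)$ in each of $K$ consecutive blocks of $q$ steps.

With $M=M_q(t)$, the sequence
\begin{equation}\label{e:normalized}
y(k)=x(t+kq)-kM
\end{equation}
is a nonincreasing orbit of the min-max function $F^q-M$. We need two facts about such orbits.

\begin{lemma}\label{l:nonincr}
Let $y(k)$ be a nonincreasing orbit of a min-max function $G$ in $d$ variables.
\begin{itemize}
\item[{\rm(i)}] If $y_i(0)-y_i(2d)\le\delta$ for some $i$, then for some $1\le c\le d$ there is a sum of $c$ coefficients of $G$ with absolute value at most $\delta$.
\item[{\rm(ii)}] If $y_i(n)=y_i(n+d)$ for some $i$, then some coordinate of $y$ is constant on $[0,n]$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $i$ and $1\le k\le k'$, choose a row attaining the minimum in $G_i(y(k-1))$. In this row, choose an index $j$ attaining the maximum at $y(k'-1)$, and let $g$ be the corresponding coefficient. Then
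\begin{equation}\label{e:cross}
y_i(k')\le g+y_j(k'-1)\le g+y_j(k-1)\le y_i(k).
\end{equation}

(i): Apply~\eqref{e:cross} $d$ times, starting with $(k,k')=(d,2d)$. We obtain indices $j_0=i,j_1,\dots,j_d$ and coefficients $g_1,\dots,g_d$ such that
\[
g_1+\dots+g_s+\big[y_{j_s}(2d-s),\,y_{j_s}(d-s)\big]\subseteq\big[y_i(2d),\,y_i(d)\big]
\]
for $0\le s\le d$. So all the numbers $g_1+\dots+g_s+y_{j_s}(d)$ lie in an interval of length at most $\delta$. There are $s<s'$ with $j_s=j_{s'}$, and then $|g_{s+1}+\dots+g_{s'}|\le\delta$.

(ii): For each index $j$, let $s(j)$ be the first time at which $y_j$ takes the value $y_j(n)$. Put $i_0=i$. Suppose that $r<d$, that $y_{i_r}$ is constant on $[s(i_r),n+d-r]$, and that $s(i_r)>0$. By~\eqref{e:cross}, some $y_{i_{r+1}}$ is constant on $[s(i_r)-1,n+d-r-1]$. This interval contains $n$. Hence $s(i_{r+1})<s(i_r)$, and $y_{i_{r+1}}$ is constant on $[s(i_{r+1}),n+d-r-1]$. The indices $i_0,i_1,\dots$ are therefore distinct. As there are only $d$ indices, we reach $s(i_r)=0$ for some $r<d$.
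\end{proof}

For an integer $H\geq 1$, define
\[
\cV_H=\{\omega/c:\ 1\le c\le d,\ \omega\in\Omega_{cH}(a)\}.
\]
These sets increase with $H$ and satisfy
\begin{equation}\label{e:V}
|\cV_H|\le d(2dH+1)^m,\qquad k\cV_H\subseteq\cV_{kH},\qquad d!\,\cV_H\subseteq\Omega_{d!H}(a).
\end{equation}

\begin{corollary}\label{c:speed}
We have $\dist(M_q(t),\cV_{qh})\le\delta_{q,2d}(t)$ for all $q\geq 1$ and $t\geq 0$.
\end{corollary}

\begin{proof}
The orbit~\eqref{e:normalized} has $\min_i(y_i(0)-y_i(2d))=\delta_{q,2d}(t)$. A sum of $c$ coefficients of $F^q-M$ has the form $\omega-cM$ with $\omega\in\Omega_{cqh}(a)$. Now apply Lemma~\ref{l:nonincr} (i).
\end{proof}

\subsection{Bounds on the defect}

The next lemma says that if the greatest increments are almost constant for a while, then some defect is small. It adapts the additive chains that are used to bound the periods of sup-norm nonexpansive maps; see Lyons and Nussbaum~\cite{LN} and~\cite[Chapter~4]{LemNus}. Here the orbit need not be periodic or bounded, and we keep track of the errors.

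\begin{lemma}\label{l:chain}
Let $q,K\ge1$ and $K'=d^{d+1}K$. Suppose that
\[
M_{kq}(t)-M_{kq}(t+K'q)\le\eta\qquad\text{for }1\le k\le K'.
\]
Then $\delta_{kq,K}(t)\le2(d+2)K^{2d}\eta$ for some $1\le k\le d^d$.
\end{lemma}

\begin{proof}
Put $z(s)=x(t+sq)$ and $\mu_k=M_{kq}(t)$, with $\mu_0=0$. By~\eqref{e:mono}, we have $z_i(s+k)-z_i(s)\le\mu_k$ for all $i$ and all $s,k\ge0$. Say that $i$ is \emph{tight} on $[s,s+k]$ if $z_i(s+k)-z_i(s)\ge\mu_k-\eta$. By hypothesis, a tight index exists whenever $s,k\le K'$.

For a list $\kappa=(k_1,\dots,k_n)$ of positive integers, put
\[
|\kappa|=\sum_jk_j,\qquad\mu(\kappa)=\sum_j\mu_{k_j},\qquad e(\kappa)=\mu(\kappa)-\mu_{|\kappa|}.
\]
The sequence $\mu_k$ is subadditive, so $0\le e(\kappa')\le e(\kappa)$ for every sublist $\kappa'$ of $\kappa$. For the list of $K$ copies of $k$, we have $e=\delta_{kq,K}(t)$. It therefore suffices to build a list with small $e$ in which some $k\le d^d$ occurs $K$ times.

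\textbf{A list with $d$ terms.} Colour each pair $s<s'$ in $\{0,\dots,d^d\}$ by an index that is tight on $[s,s']$. As in the Erd\H os--Szekeres argument, attach to each point the vector of lengths of the longest increasing paths of colours $1,\dots,d$ that end there. Distinct points get distinct vectors, so not all the vectors lie in $\{0,\dots,d-1\}^d$. Hence there is a monochromatic increasing path with $d$ steps. The sizes of these steps are at most $d^d$, and they form a list $\kappa$ with $e(\kappa)\le d\eta$.

\textbf{Lengthening a list.} Let $\kappa$ have $n$ terms, all at most $d^d$, where $d\le n<dK$. Then $|\kappa|\le K'$. Cut $\kappa$ into $d$ consecutive blocks of at least $\lfloor n/d\rfloor$ terms. Let $s_b$ be the sum of the first $b$ blocks, for $0\le b\le d$. Among the $d+1$ intervals $[s_b,s_b+|\kappa|]$, two have a common tight index $i$, say those numbered $b<c$. Let $\kappa'$ consist of blocks $b+1,\dots,c$, so that $|\kappa'|=s_c-s_b$.

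The union of the two intervals has length $|\kappa|+|\kappa'|$, and their intersection has length $|\kappa|-|\kappa'|$. The increment of $z_i$ over the union is the sum of its increments over the two intervals, minus its increment over the intersection. Hence
\begin{align*}
\mu_{|\kappa|+|\kappa'|}&\ge2(\mu_{|\kappa|}-\eta)-\mu_{|\kappa|-|\kappa'|}\\
&\ge2\big(\mu(\kappa)-e(\kappa)-\eta\big)-\big(\mu(\kappa)-\mu(\kappa')\big).
\end{align*}
So the concatenation $\kappa\kappa'$ satisfies $e(\kappa\kappa')+2\eta\le2(e(\kappa)+2\eta)$. It has at least $n(1+\frac1{2d})$ terms and contains no new values.

Repeat this step until the list has at least $dK$ terms. At most $\lceil2d\log_2K\rceil$ steps are needed, so the final list has $e\le2K^{2d}(d+2)\eta$. It contains at most $d$ distinct values, and one of them occurs $K$ times.
\end{proof}

\subsection{Vanishing of the defect}

Corollary~\ref{c:speed} and Lemma~\ref{l:chain} can be applied alternately. A small defect places the greatest increments near a fixed finite set. A monotone quantity near a finite set moves very little at most times. Such slow motion produces a much smaller defect. Lemma~\ref{l:scales} forces this descent to end at zero.

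\begin{proposition}\label{p:vanish}
Let $d\ge2$ and $d+m\le N$. There is an integer $L=(2h)^{O(N)}2^{O(N^4)}$, independent of $a$ and of the orbit, with the following property. Among any $L+1$ consecutive times there is a time $t$ such that $\delta_{q,2d}(t)=0$ for some $1\le q\le d^{dN}$.
\end{proposition}

\begin{proof}
A shifted orbit is again an orbit, so it suffices to find such a $t\le L$. Put $K_j=2d\cdot d^{(d+1)(N-j)}$ for $0\le j\le N$, and
\[
\ell=d^{dN}K_0,\qquad H=6\ell h,\qquad\cV=\cV_{\ell h},\qquad\varepsilon=\frac1{12(d+2)K_0^{2d+1}H^N}.
\]
Then $\ell=2^{O(N^3)}$, and both $|\cV|$ and $1/\varepsilon$ are at most $(2h)^{O(N)}2^{O(N^4)}$. Call a time $t$ \emph{calm} if
\begin{equation}\label{e:calm}
M_p(t)-M_p(t+\ell)\le\varepsilon\,\dist(M_p(t),\cV)\qquad\text{for all }1\le p\le\ell.
\end{equation}

\textbf{There is an early calm time.} Consider the times $s\ell$ with $0\le s<n$, where $n\ge2$ will be chosen below. If $s\ell$ is not calm, then for some $p\le\ell$ and $v\in\cV$ the nonincreasing function $f(s)=M_p(s\ell)-v$ satisfies
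\begin{equation}\label{e:jump}
f(s)-f(s+1)>\varepsilon|f(s)|.
\end{equation}

Fix $p$ and $v$. We count the $s<n$ that satisfy~\eqref{e:jump}. At most one has $f(s)=0$. Along those with $f(s)>0$, each value of $f$ is at least $1+\varepsilon$ times the next. Along those with $f(s)<0$, each value of $|f|$ is at least $1+\varepsilon$ times the previous one. By~\eqref{e:height} and~\eqref{e:V}, all the numbers $d!\,|f(s)|$ lie in $\Omega_{d!nH}(a,x(0))$. So Lemma~\ref{l:scales} (ii) applies to both sequences. Summing over $p$ and $v$, the number of times $s\ell$ that are not calm is at most
\[
\ell\,|\cV|\Big(1+2N\big\lceil\varepsilon^{-1}\log_2\big(3(d!\,nH)^N\big)\big\rceil\Big)\le X\log_2n.
\]
Here $X=(2h)^{O(N)}2^{O(N^4)}$ is a positive integer that does not depend on $n$. For $n=4X^2$ the right side is less than $n$. Hence there is a calm time $t\le L:=4X^2\ell$.

\textbf{At a calm time some defect vanishes.} Let $t$ be calm. We construct integers $q_0=1,q_1,\dots,q_N$ with $q_j\le d^{dj}$, such that the numbers $\delta_j=\delta_{q_j,K_j}(t)$ satisfy
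\begin{equation}\label{e:descent}
\delta_{j+1}\le\delta_j/(3H^N).
\end{equation}

Suppose that $q_j$ has been found for some $j<N$, and let $1\le k\le K_j$. Note that $kq_j\le\ell$. By~\eqref{e:mono}, $M_{kq_j}(t)$ is within $\delta_j$ of $kM_{q_j}(t)$. As $K_j\ge2d$, Corollary~\ref{c:speed} shows that $M_{q_j}(t)$ is within $\delta_j$ of $\cV_{q_jh}$. Since $k\cV_{q_jh}\subseteq\cV$, we get
\[
\dist(M_{kq_j}(t),\cV)\le(k+1)\delta_j\le2K_0\delta_j.
\]
By~\eqref{e:calm}, Lemma~\ref{l:chain} applies with $q=q_j$, $K=K_{j+1}$, $K'=K_j$ and $\eta=2\varepsilon K_0\delta_j$. It provides a multiple $q_{j+1}\le d^dq_j$ of $q_j$ with
\[
\delta_{j+1}\le4(d+2)K_0^{2d+1}\varepsilon\,\delta_j=\delta_j/(3H^N),
\]
which is~\eqref{e:descent}.

By~\eqref{e:height}, we have $M_q(t)\in\Omega_{qh+2}(a,x(t))$, and so $\delta_{q,K}(t)\in\Omega_{6Kqh}(a,x(t))$. Thus all the $\delta_j$ lie in $\Omega_H(a,x(t))$. Lemma~\ref{l:scales} (i) gives $\delta_N=0$. As $K_N=2d$, this is the claim.
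\end{proof}

\section{The case of min-max functions}\label{s:minmax}

Here we deduce the decomposition of an orbit into phases (Theorem~\ref{th:phases}) and show that exponentially many phases can occur. The second subsection turns the decomposition into an algorithm (Theorem~\ref{th:algo}).

\subsection{Bounds on the number of phases}

\begin{theorem}\label{th:phases}
Let $F$ be a min-max function with $d$ variables and $m$ distinct coefficients, and put $N=d+m$. For every $x(0)\in\R^d$, the set $\N$ can be partitioned into $2^{O(N^6)}$ phases of the orbit, each of period at most $2^{N^4}$.

The phases can be chosen so that, on a phase of period $p$, the relative order of the numbers $a_{\alpha j}+x_j(t)$ depends only on $t$ modulo $p$. In particular, the optimal moves of both players are periodic on each phase.
\end{theorem}

A weaker notion is more convenient for the induction. A \emph{run} of period $p$ is a real interval $[s,s+np]$, with $s\in\N$ and $n\in\{1,2,\dots,\infty\}$, such that $k\mapsto x(s+kp)$ is affine on the integers $0\le k\le n$. Any bounded interval with integer endpoints is a run whose period is its length.

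\begin{proposition}\label{p:runs}
Put $Q=2^{N^3}$ and $\Lambda=2^{cN^5}$, where $c$ is a sufficiently large absolute constant. Let $F$ have $d$ variables and type $(m,h)$, with $d+m\le N$ and $h\le Q^{2(N-d)}$. Then, for every orbit, $[0,\infty)$ is covered by at most $\Lambda^d$ runs of period at most $Q^d$.
\end{proposition}

\begin{proof}
We use induction on $d$, with $N$ fixed. If $d=1$, then $F$ is a translation and one run suffices. Let $d\ge2$, and note that $d^{dN}\le Q$ and $2\cdot d!\le Q$.

\textbf{Step 1: intervals with zero defect.} For $1\le q\le Q$ and $M\in\R$, put
\[
J(q,M)=\{t\in\N:\ M_q(t)=M,\ M_{2dq}(t)=2dM\}.
\]
By~\eqref{e:mono}, this is an interval of integers. By Corollary~\ref{c:speed}, it is empty unless $M\in\cV_{qh}$. So the number $n_0$ of nonempty sets $J(q,M)$ is at most $Q|\cV_{Qh}|=2^{O(N^5)}$.

By Proposition~\ref{p:vanish}, their union meets every set of $L+1$ consecutive times, where $L=2^{O(N^5)}$. Hence at most $(n_0+1)L$ times lie outside this union. Take the runs $[t,t+1]$ for these times $t$, and for the last element $t$ of each finite $J(q,M)$. It remains to cover the convex hull of each nonempty $J=J(q,M)$.

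\textbf{Step 2: a constant coordinate.} Let $t_0=\min J$ and $n=\sup\{k\in\N:t_0+kq\in J\}$. The part of the hull of $J$ beyond $t_0+nq$, if there is one, is a run of period less than $q$. Consider the nonincreasing orbit
\[
y(k)=x(t_0+kq)-kM
\]
of $G=F^q-M$. For each integer $0\le k\le n$ we have $t_0+kq\in J$, so $y_i(k)=y_i(k+2d)$ for some $i$. By Lemma~\ref{l:nonincr} (ii), some coordinate is constant on $[0,k]$. There are finitely many coordinates, so one of them, say $y_u$, is constant on all of $[0,n]$, also when $n=\infty$.

By~\eqref{e:V}, the coefficients of $G$ lie in $\Omega_{h'}(a/d!)$, where
\[
h'=2\cdot d!\,qh\le Q^{2(N-d+1)}.
\]

\textbf{Step 3: elimination of $y_u$.} Consider the signs, in $\{+,0,-\}$, of the numbers
\[
y_i(k)-y_u(0)-g,
\]
where $i\ne u$ and $g$ is a coefficient of $G$. Each sign changes at most twice, since $y$ is nonincreasing. So the integers of $[0,n]$ split into
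\[
n_1\le2d(2h'+1)^m+1=2^{O(N^5)}
\]
intervals on which all the signs are constant. Let $[s,e]$ be one of them, with $s<e\le\infty$. We define a min-max function $G'$ in the variables $y_i$, $i\ne u$.

If one of the signs belonging to $i$ is zero, then $y_i$ is constant on $[s,e]$, and we put $G'_i(y)=y_i$.

Otherwise, each term $g+y_u$ of $G_i$ is either strictly above $y_i$ throughout $[s,e]$ or strictly below it throughout. To obtain $G'_i$, delete every row that contains a term of the first kind, and delete the terms of the second kind from the other rows. Let $s\le k<e$. At $y(k)$, a deleted row has maximum greater than $y_i(k+1)=G_i(y(k))$, so it does not attain the minimum. A remaining row has maximum at least $y_i(k+1)$, so its deleted term does not attain this maximum. Therefore some row remains, every remaining row still has a finite entry, and $G'_i(y(k))=y_i(k+1)$.

Thus $(y_i)_{i\neq u}$ coincides on $[s,e]$ with an orbit of $G'$. This function has $d-1$ variables and type $(m,h')$.

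\textbf{Step 4: counting.} By induction, the orbit of $G'$ that starts at time $s$ is covered by at most $\Lambda^{d-1}$ runs of period at most $Q^{d-1}$. Cutting a run of period $p$ at $e$ leaves at most a run of period $p$ and a remainder of length less than $p$, which is itself a run. Since $y_u$ is constant, $[s,e]$ is covered by at most $2\Lambda^{d-1}$ runs of $y$. We add the unit intervals between consecutive intervals of constant signs.

Under $k\mapsto t_0+kq$, a run of $y$ of period $p$ becomes a run of $x$ of period $pq\le Q^d$. If $n_1$ now denotes its largest value over all $J$, the total number of runs is at most
\[
(n_0+1)(L+1)+n_0\big(1+n_1(2\Lambda^{d-1}+1)\big).
\]
The bounds on $n_0$, $n_1$ and $L$ do not depend on $c$. So this number is at most $\Lambda^d$ when $c$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:phases}]
Let $a\in\R^m$ list the coefficients, so that $F$ has type $(m,1)$. Proposition~\ref{p:runs} covers the time axis by $2^{O(N^6)}$ runs of period at most $2^{N^4}$. Consider one of them, with $x(s+kp)=z+kv$ for $0\le k\le n$. Let $\cL$ be the family of affine functions
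\begin{equation}\label{e:lines}
k\mapsto z_j+kv_j+\omega,\qquad1\le j\le d,\quad\omega\in\Omega_p(a).
\end{equation}
It has $2^{O(N^5)}$ members. The integers of $[0,n]$ split into at most $2|\cL|^2+1$ intervals on which the relative order of these members, including ties, is constant.

For $0\le r<p$, each coordinate of $x(s+kp+r)=F^r(z+kv)$ is obtained from members of $\cL$ by taking maxima and minima. The same holds for each number $a_{\alpha j}+x_j(s+kp+r)$. On an interval $[k_1,k_2]$ of constant order, each of these quantities therefore equals one fixed member of $\cL$. Hence $\{s+k_1p,\dots,s+k_2p+p-1\}$ is a phase of period $p$ with the required order property.

We have covered $\N$ by $2^{O(N^6)}$ such phases. A subinterval of a phase is a phase, so they can be trimmed to a partition.
\end{proof}

The theorem also covers non-monotone maps built with $\max$ and $\min$ from terms $\pm x_j+a$ and constants. It suffices to introduce variables for $-x_1,\dots,-x_d$ and one variable that stays equal to $0$.

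The standard folding construction gives a lower bound on the number of phases, whatever bound is imposed on their periods.

\begin{example}\label{ex:saw}
Let $n\ge2$ and $P\ge1$ be integers. Consider the system in the $2n+2$ variables $y_0,z_0,\dots,y_n,z_n$ given by $y_0\mapsto y_0+1$, $z_0\mapsto z_0-1$ and
\[
y_k\mapsto\max(y_{k-1},z_{k-1})-2^{n-k}P,\qquad z_k\mapsto\min(y_{k-1},z_{k-1})+2^{n-k}P
\]
for $1\le k\le n$. It has at most $2n+2$ distinct coefficients. On the orbit of the zero vector we have $z_k=-y_k$, $y_0(t)=t$ and $y_k(t+1)=|y_{k-1}(t)|-2^{n-k}P$.

Hence $t\mapsto y_n(t+n)$ is a sawtooth with slopes $\pm1$, which turns at the points $t=2jP$ for $1\le j<2^{n-1}$. A phase of period at most $P$ cannot contain three consecutive turning points. So any partition into such phases has at least $2^{n-2}$ parts.
\end{example}

\subsection{Computing the iterates and the transient}

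Let $|F|$ be the size of an expression for $F$, so that one evaluation of $F$ takes $O(|F|)$ operations.

\begin{theorem}\label{th:algo}
In the setting of Theorem~\ref{th:phases}, the following can be computed with $2^{O(N^6)}|F|$ arithmetic operations: a partition into phases together with the affine formulas for the orbit on each phase, the vector $F^t(x(0))$ for any given $t$, and the transient of the orbit. If the coefficients, $x(0)$ and $t$ are integers of at most $b$ bits, then all numbers involved have at most $2^{O(N^6)}b$ bits.
\end{theorem}

\begin{proof}
Put $P=2^{N^4}$. Suppose that $z=x(s)$ is known, and let $p\le P$. We first find the longest run of period $p$ that starts at $s$. Put $v=F^p(z)-z$ and
\[
\varphi(k)=F^p(z+kv)-z-(k+1)v.
\]
The run ends at $s+np$, where $n$ is the least positive integer with $\varphi(n)\ne0$, or $n=\infty$ if there is none.

As a function of a real variable, $\varphi$ is affine between consecutive crossing points of the functions~\eqref{e:lines}. Suppose that $n$ is finite, and let $\tau$ be the greatest number below $n$ that is either $0$ or a crossing point. Then $\varphi$ is affine and not identically zero on $[\tau,n]$, and it vanishes at every integer of $[\tau,n)$. So there is at most one such integer, and $n\in\{\lfloor\tau\rfloor+1,\lfloor\tau\rfloor+2\}$. Hence $n$ is found by testing $2^{O(N^5)}$ candidates.

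Start at $s=0$. Do this for all $p\le P$, jump to the farthest endpoint found, and repeat until an infinite run appears. Compare this process with the partition of Theorem~\ref{th:phases}. A jump that starts in a finite phase lands beyond it, or less than $P$ steps from its end. Every jump advances by at least one step. So at most $P+1$ jumps start in each finite phase. In the infinite phase, an infinite run is found at once. We thus obtain $2^{O(N^6)}$ runs, and we convert them into phases as in the proof of Theorem~\ref{th:phases}. The affine formulas give $F^t(x(0))$ after one division with remainder.

Let $p$ be the period of the infinite phase, on which $x(t+p)-x(t)=p\chi$. To find the transient we need the last $t$, if any, at which this identity fails. Take two phases $I_1$ and $I_2$, not both infinite, with periods $p_1$ and $p_2$. On the set $\{t\in I_1:t+p\in I_2\}$, the function $x(t+p)-x(t)$ is affine on each residue class modulo $p_1p_2$. So it suffices to test the last two elements of each class, for each pair of phases.

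Finally, let the data be integers of at most $b$ bits. The slopes of the functions~\eqref{e:lines} are integers, so every crossing point has absolute value at most $2\|z\|_\infty+2^{b+1}P$. Moreover, $\|v\|_\infty\le P\|x(1)-x(0)\|_\infty\le3\cdot2^bP$. Each jump therefore adds $O(N^4+b)$ bits to the numbers involved, which gives the last claim.
\end{proof}

A turn-based game on a weighted digraph with $d$ nodes has $m\le d^2$. Its value and optimal moves for any horizon can therefore be found with a number of arithmetic operations that depends on $d$ alone.

\end{document}
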